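\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\codim{\operatorname{codim}}
\def\Span{\operatorname{Span}}
\def\sq{\subseteq}
\def\a{\mathfrak a}
\def\b{\mathfrak b}
\def\c{\mathfrak c}
\def\d{\mathfrak d}
\def\e{\mathfrak e}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\hp{{\mathfrak h}^{\perp}}
\def\ii{\mathfrak i}
\def\jj{\mathfrak j}
\def\k{\mathfrak k}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\s{\mathfrak s}
\def\u{\mathfrak u}
\def\z{\mathfrak z}
\def\R{\mathbb R}
\def\K{\mathbb K}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Totally geodesic subalgebras and abelian ideals]{Totally Geodesic Subalgebras and Abelian Ideals of Nilpotent Lie Algebras}
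\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cairns, Hini\'c Gali\'c and Nikolayevsky proved that a filiform metric Lie algebra with a totally geodesic subalgebra of codimension two has an abelian ideal of codimension one. We give a theorem of this kind for all nilpotent Lie algebras and all codimensions. Let $\h$ be a totally geodesic subalgebra of codimension $k\geq2$ in a nilpotent metric Lie algebra $\g$, and let $\c$ be the largest ideal of $\g$ contained in $\h$. We prove that $\g/\c$ has an abelian ideal of codimension less than $3k^2/4$, whose centraliser has codimension at most $\binom{k-1}2+1$. The second bound is optimal for every $k$, and the first is asymptotically within a factor $3/2$ of optimal. We find the exact bound for the abelian ideal when $k\leq3$. We also characterise the nilpotent Lie algebras that have a totally geodesic subalgebra of codimension two for some inner product.
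\end{abstract}

\maketitle

\section{Introduction}

The totally geodesic subgroups of a Lie group with a left-invariant metric can be studied in its Lie algebra. In the nilpotent case this has been done for several families: for $2$-step algebras by Eberlein \cite{Eb}, for filiform algebras by Kerr and Payne \cite{KP} and by Cairns, Hini\'c Gali\'c and Nikolayevsky \cite{CHGN1,CHGN2}, and in dimension five by Al-Abayechi and Figula \cite{AF}. Our starting point is the paper \cite{CHGN1}.

Let $\g$ be a \emph{metric} Lie algebra, that is, a real Lie algebra with an inner product, and let $\h$ be a subalgebra with orthogonal complement $\hp$. For $X\in\hp$ and $Y\in\h$ write
\begin{equation}\label{E:phipsi}
[X,Y]=\phi(X)Y-\psi(Y)X,\qquad \phi(X)Y\in\h,\quad \psi(Y)X\in\hp .
\end{equation}
Thus $\psi$ is the natural representation of $\h$ on $\g/\h\cong\hp$. The subalgebra $\h$ is \emph{totally geodesic} if the corresponding subgroup is a totally geodesic submanifold. This happens exactly when all the operators $\phi(X)$ are skew-symmetric \cite[Lemma 1.2]{CHGN1}.

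The following is known about small codimension. A totally geodesic subalgebra of codimension one in a nilpotent algebra is a direct factor \cite[Proposition 1.13]{CHGN1}. A filiform algebra of dimension $n$ has a totally geodesic subalgebra of codimension two, for some inner product, if and only if it is the \emph{standard} filiform algebra $L_n$, whose nonzero relations are $[X_1,X_i]=X_{i+1}$ for $2\leq i<n$ \cite[Theorems 1.17 and 1.18]{CHGN1}. The sequel \cite{CHGN2} gives sharp dimension bounds for $\mathbb N$-graded filiform algebras, using their classification.

Among filiform algebras, $L_n$ is the only one with an abelian ideal of codimension one. We will show that a totally geodesic subalgebra of small codimension forces a large abelian ideal in any nilpotent algebra. The basic tool is the next result, which we deduce from a theorem of Wolf and Wilson. Put
\[
\p=\Span(\psi(Y)X: Y\in\h,\ X\in\hp)\sq\hp,\qquad\text{so that}\quad \h+[\g,\h]=\h+\p .
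\]

\begin{proposition}\label{P:der}
If $\h$ is a totally geodesic subalgebra of a nilpotent metric Lie algebra, then each $\phi(X)$ is a derivation of $\h$, and $\phi$ vanishes on $\p$. In particular, $[\h,\p]\sq\p$.
\end{proposition}

Adding the same orthogonal direct factor to $\g$ and to $\h$ keeps $\h$ totally geodesic and does not change its codimension. So the codimension can only control a quotient of $\g$.

\begin{Definition}
The \emph{core} $\c$ of $\h$ is the largest ideal of $\g$ contained in $\h$.
\end{Definition}

The core commutes with $\hp$; see Lemma \ref{L:core}. Here is our main result.

\begin{theorem}\label{T:main}
Let $\h$ be a totally geodesic subalgebra of codimension $k\geq2$ in a nilpotent metric Lie algebra $\g$, and let $\c$ be its core. Then $\g/\c$ has an ideal $\n$ and an abelian ideal $\a$, contained in the centre of $\n$, such that
\begin{enumerate}[\rm (a)]
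\item $\codim\n\leq\binom{k-1}2+1$,
\item $\codim\a\leq\frac14(3k^2-7)$,
\item if $\h+[\g,\h]$ is an ideal of $\g$, then $\codim\a\leq\binom{k-1}2+2k-3$.
\end{enumerate}
\end{theorem}

The bounds depend neither on the dimension of $\g$ nor on its nilpotency class. The next theorem shows that (a) cannot be improved, even if the bound in (b) is replaced by an arbitrary function of $k$. It also shows that (b) has the right order of growth and that (c) has the right leading term.

\begin{theorem}\label{T:sharp}
For all $k\geq2$ and all $M$, there is a nilpotent metric Lie algebra $\g$ with a totally geodesic subalgebra $\h$ of codimension $k$ and zero core, such that $\h+[\g,\h]$ is an ideal, and such that the centre of every subalgebra of codimension at most $\binom{k-1}2$ has codimension greater than $M$ in $\g$.
\end{theorem}

Let $\alpha(k)$ be the least integer such that, under the hypotheses of Theorem \ref{T:main}, $\g/\c$ always has an abelian ideal of codimension at most $\alpha(k)$. The two theorems give
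\begin{equation}\label{E:alpha}
\binom{k-1}2+1\ \leq\ \alpha(k)\ \leq\ \frac{3k^2-7}4 .
\end{equation}
In particular $\alpha(2)=1$. The lower bound is also exact in the next case.

\begin{proposition}\label{P:three}
$\alpha(3)=2$.
\end{proposition}

We have not been able to decide whether the lower bound in \eqref{E:alpha} is exact for $k\geq4$; see Remark \ref{R:gap}.

In codimension two there is a complete answer, which does not require passing to a quotient.

\begin{theorem}\label{T:two}
A nilpotent Lie algebra $\g$ has a totally geodesic subalgebra of codimension two, for some inner product, if and only if there exist an ideal $\m$ of codimension one, a vector $X\notin\m$ and a nonzero vector $W$ in the centre of $\m$, such that the space $V=\Span(\ad^i(X)W: i\geq0)$ satisfies
\begin{enumerate}[\rm (i)]
\item $[X,\m]\sq V$,
\item $\dim V$ is even, or $V\cap[\m,\m]=0$.
\end{enumerate}
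\end{theorem}

For example, any central product of $L_n$ with a nilpotent algebra has such a subalgebra: take $X=X_1$, and take for $W$ whichever of $X_2,X_3$ makes $\dim V$ even. Since filiform algebras have two generators, the following corollary contains \cite[Theorems 1.17 and 1.18]{CHGN1}.

\begin{corollary}\label{C:two}
A nonabelian nilpotent Lie algebra of dimension $n$ with two generators has a totally geodesic subalgebra of codimension two, for some inner product, if and only if it is isomorphic to $L_n$.
\end{corollary}

Section \ref{S:prel} contains the proof of Proposition \ref{P:der} and two general lemmas. Theorem \ref{T:main} is proved in Section \ref{S:nil}. In Section \ref{S:small} we prove the necessity in Theorem \ref{T:two}, Corollary \ref{C:two} and Proposition \ref{P:three}. Section \ref{S:ex} gives the constructions needed for Theorems \ref{T:sharp} and \ref{T:two}.

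All Lie algebras are finite dimensional, and are real unless stated otherwise. The centre of $\g$ is denoted $\z(\g)$. When $\g$ is nilpotent, $G$ denotes its simply connected Lie group, and we write $\s^x=\Ad(x)\s$ for $x\in G$ and a subspace $\s\sq\g$.

\section{Preliminaries}\label{S:prel}

We use the following theorem \cite{Wo,Wi}: if a simply connected nilpotent Lie group has a left-invariant Riemannian metric, then every isometry fixing the identity is a group automorphism.

\begin{proof}[Proof of Proposition \ref{P:der}]
Let $H\sq G$ be the connected subgroup corresponding to $\h$, let $\pi:\g\to\h$ be the orthogonal projection, and let $X\in\hp$. The right-invariant vector field defined by $X$ is a Killing field on $G$. Since $H$ is totally geodesic, its tangential component $\xi$ along $H$ is a Killing field on $H$. In the left trivialisation, $\xi(x)=\pi(\Ad(x^{-1})X)$. So $\xi$ vanishes at the identity, where its linearisation is $Y\mapsto-\pi[Y,X]=\phi(X)Y$. By the theorem just quoted, the flow of $\xi$ consists of automorphisms of $H$. Hence $\phi(X)$ is a derivation.

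For $Y,Z\in\h$, the $\h$-component of the Jacobi identity for $X,Y,Z$ is
\[
\phi(X)[Y,Z]=[\phi(X)Y,Z]+[Y,\phi(X)Z]-\phi(\psi(Y)X)Z+\phi(\psi(Z)X)Y .
\]
Therefore the trilinear form $\langle\phi(\psi(Y)X)Z,Z'\rangle$ on $\h$ is symmetric in $Y,Z$. It is also skew-symmetric in $Z,Z'$, so it is zero. Thus $\phi(\p)=0$, and $[Y,W]=\psi(Y)W\in\p$ for all $Y\in\h$, $W\in\p$.
\end{proof}

A skew-symmetric operator is semisimple. So if it induces a nilpotent operator on an invariant subspace, or on a quotient, then the induced operator is zero. We use this fact repeatedly, as was done in \cite{CHGN1,CHGN2}. Part (b) of the next lemma is a special case of a lemma in \cite[Section 3]{CHGN2}.

\begin{lemma}\label{L:core}
Let $\h$ be a totally geodesic subalgebra of a nilpotent metric Lie algebra $\g$, with core $\c$.
\begin{enumerate}[\rm (a)]
\item If $\m$ is a subalgebra containing $\h$, then every ideal of $\m$ contained in $\h$ commutes with $\m\cap\hp$.
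\item For the quotient inner product, $\h/\c$ is a totally geodesic subalgebra of $\g/\c$ with zero core.
\item If $\c=0$ and $\psi(\h)\p=0$, then $\h$ is abelian and commutes with $\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $X\in\m\cap\hp$, the nilpotent operator $\ad(X)$ preserves the ideal and agrees there with $\phi(X)$. So it vanishes there.

(b) The orthogonal complement of $\h/\c$ is the image of $\hp$, and the operators induced by the $\phi(X)$ on $\h/\c$ are skew-symmetric. The core is zero by the maximality of $\c$.

(c) We have $\psi(Y)\psi(Z)=0$ for all $Y,Z\in\h$, so $\psi$ vanishes on $[\h,\h]$. The derivations $\phi(X)$ preserve $[\h,\h]$. By \eqref{E:phipsi}, $[\h,\h]$ is an ideal of $\g$, and hence is zero. Finally, $[\h,\p]=\psi(\h)\p=0$.
\end{proof}

\begin{lemma}\label{L:pbw}
Let $\m$ be a Lie algebra over any field, $\h$ a subalgebra, and $\s$ a subspace with $\h+\s=\m$. If $Y\in\h$ commutes with $\s$, then the ideal of $\m$ generated by $Y$ is contained in $\h$.
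\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, the enveloping algebras satisfy $\mathcal U(\m)=\mathcal U(\h)+\mathcal U(\m)\s$. So in the adjoint representation, $\mathcal U(\m)Y=\mathcal U(\h)Y\sq\h$.
\end{proof}

\section{Nilpotent Lie algebras}\label{S:nil}

In the lemmas of this section, $\h$ is a totally geodesic subalgebra of codimension $k$ in a nilpotent metric Lie algebra $\g$, with $\c=0$ and $\p\neq0$. Let $\ii$ be the ideal of $\g$ generated by $\p$, and put
\[
\m=\h+\ii,\qquad r=\dim(\m/\h),\qquad s=\dim\p .
\]

\begin{lemma}\label{L:m}
The subspace $\m$ is an ideal of $\g$, we have $1\leq s\leq r\leq k-1$, and $[\hp,\h]\sq\ii$.
\end{lemma}

\begin{proof}
Since $[\g,\h]\sq\h+\p$, the subspace $\m$ is an ideal. It lies in $\h+[\g,\g]$, which is a proper subspace because $\g$ is nilpotent. This gives the inequalities. For $X\in\hp$, the operator $\ad(X)$ on $\m/\ii\cong\h/(\h\cap\ii)$ is induced by $\phi(X)$, by \eqref{E:phipsi}. It is nilpotent, so it is zero.
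\end{proof}

We can now define the two ideals of Theorem \ref{T:main}. Let
\begin{align*}
\e&=\{Y\in\h:[Y,\ii]=0\},& \a&=\e+\z(\ii),\\
\h_1&=\{Y\in\h:[Y,\a]\sq\h\},& \n&=\h_1+\ii .
\end{align*}

\begin{lemma}\label{L:an}
Both $\a$ and $\n$ are ideals of $\g$, we have $\a\sq\z(\n)$, and $\codim\n\leq k-r+\binom r2$.
\end{lemma}

\begin{proof}
The centraliser of $\ii$ is an ideal of $\g$. So $\e$ is an ideal of $\h$, and $[\hp,\e]\sq\z(\ii)$ by Lemma \ref{L:m}. Hence $\a$ is an ideal of $\g$. As $\e$ commutes with $\z(\ii)$, the Jacobi identity gives $[\hp,[\e,\e]]=0$. Thus $[\e,\e]$ is an ideal of $\g$ contained in $\h$, and so is zero. Therefore $\a$ is abelian, and $\a\sq\n$.

The ideal $\h_1$ of $\h$ is the kernel of the representation of $\h$ on $(\a+\h)/\h\sq\m/\h$. By Engel's theorem, $\dim(\h/\h_1)\leq\binom r2$, which gives the bound on $\codim\n$. Since $[\hp,\h_1]\sq\ii$, the subspace $\n$ is an ideal of $\g$. Finally, $[\n,\a]=[\h_1,\a]$ is an ideal of $\g$ contained in $\h$, and so is zero.
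\end{proof}

It remains to bound the codimension of $\a$. Let $\d$ be the largest ideal of $\m$ contained in $\h$, and let $\h_0=\{Y\in\h:[Y,\m]\sq\h\}$ be the kernel of the representation of $\h$ on $\m/\h$. Then $\d\sq\h_0\sq\h$. We first estimate $\h_0/\d$, by differentiating along a curve in $G$.

\begin{lemma}\label{L:curve}
$\dim(\h_0/\d)\leq s(r-s)$.
\end{lemma}

\begin{proof}
The ideal $\ii$ is spanned by finitely many conjugates of $\p$. By interpolation in exponential coordinates, there is a polynomial curve $\gamma:\R\to G$ such that the spaces $\Ad(\gamma(\tau))\p$, $\tau\in\R$, span $\ii$. Let $\K=\R(t)$. The derivative $f\mapsto f'$ with respect to $t$ satisfies the Leibniz rule on $\g\otimes\K$. For a subspace $\s\sq\g$ put $\tilde\s=\Ad(\gamma(t))(\s\otimes\K)$; thus $\tilde\m=\m\otimes\K$. For $Y\in\g\otimes\K$ we have $(\Ad(\gamma)Y)'=\Ad(\gamma)(Y'+[\gamma^{-1}\gamma',Y])$. Together with Proposition \ref{P:der}, this gives
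\begin{equation}\label{E:tilde}
\tilde\h'\sq\tilde\h+\tilde\p,\qquad[\tilde\h,\tilde\p]\sq\tilde\p,\qquad\tilde\h\cap\tilde\p=0 .
\end{equation}
For $j\geq0$ define $\K$-subspaces of $\tilde\m$ by
\[
F_j=\Span_\K(W^{(i)}:W\in\tilde\p,\ i\leq j),\qquad
U_j=\{f\in\tilde\h_0: f',\dots,f^{(j)}\in\tilde\h\}.
\]

We first claim that $\tilde\h+F_{r-s}=\tilde\m$. Suppose that $\tilde\h+F_j=\tilde\h+F_{j+1}$ for some $j$. By \eqref{E:tilde} this space is closed under differentiation, so its reduced echelon basis consists of constant vectors. Write it as $E\otimes\K$, with $E\sq\m$. Then $E$ contains $\Ad(\gamma(\tau))(\h+\p)$ for all $\tau\in\R$. So $E$ contains $\ii$ and a conjugate of $\h$, and therefore $E=\m$. Thus the spaces $\tilde\h+F_j$ increase strictly until they reach $\tilde\m$. The claim follows, since $\tilde\h+F_0$ has codimension $r-s$ in $\tilde\m$.

Next we show by induction that $[U_j,F_j]=0$. For $j=0$ we have $[\tilde\h_0,\tilde\p]\sq\tilde\h\cap\tilde\p=0$. Let $f\in U_{j+1}$ and $W\in\tilde\p$. By the inductive hypothesis, $[f,W^{(i)}]=0$ for $i\leq j$. Differentiating these equations gives $[f^{(a)},W^{(b)}]=0$ for $a+b\leq j$, and then
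\[
[f,W^{(j+1)}]=(-1)^{j+1}[f^{(j+1)},W].
\]
The left side lies in $\tilde\h$, since $f\in\tilde\h_0$. The right side lies in $\tilde\p$, since $f^{(j+1)}\in\tilde\h$. So both vanish, which completes the induction.

By these two facts and Lemma \ref{L:pbw}, $U_{r-s}$ lies in the largest ideal of $\tilde\m$ contained in $\tilde\h$. This ideal is $\tilde\d$, because it is defined by linear equations, which are unaffected by extension of scalars. Finally, by \eqref{E:tilde}, $f\mapsto f^{(j+1)}+\tilde\h$ is a $\K$-linear map from $U_j$ to $(\tilde\h+\tilde\p)/\tilde\h$, with kernel $U_{j+1}$. So $\dim(U_j/U_{j+1})\leq s$, and $U_{r-s}$ has codimension at most $s(r-s)$ in $U_0=\tilde\h_0$.
\end{proof}

We now estimate $\h/\h_0$ and $\d/(\d\cap\e)$. Each of these is at most quadratic in $r$, and the point is that they cannot both be large. Say that a property holds for \emph{generic} $y\in G$ if it holds on a nonempty Zariski open subset of $G\cong\g$. For subspaces $U,\s\sq\g$, the function $y\mapsto\dim(U+\s^y)$ takes its maximal value for generic $y$. Moreover,
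\begin{equation}\label{E:generic}
\text{if } Y\in\d^y \text{ for generic } y,\ \text{ then } Y=0 .
\end{equation}
Indeed, the condition then holds for all $y$, and $\bigcap_y\h^y=\c=0$.

Let $\b$ be the ideal of $\m$ generated by $\m\cap\hp$. Then $\p\sq\b$ and $\h+\b=\m$. For $l\geq0$ put
\[
\k_l=\{Y\in\m:[\ad(Y_1)\cdots\ad(Y_l)Y,\b]=0\ \text{for all } Y_1,\dots,Y_l\in\m\},\qquad
\jj_l=\bigcap_{x\in G}\k_l^x .
\]
So $\k_0$ is the centraliser of $\b$ in $\m$, and $\d\sq\k_0$ by Lemma \ref{L:core}(a). The $\k_l$ are increasing ideals of $\m$. The $\jj_l$ are increasing ideals of $\g$, with $[\m,\jj_{l+1}]\sq\jj_l$, and $\jj_l=\m$ for large $l$. For a subspace $U\sq\m$ define
\[
\nu_l(U)=\max_{y\in G}\ \dim\frac{U+\jj_l+\d^y}{\jj_l+\d^y}.
\]
The dimension of the denominator does not depend on $y$, so the maximum is taken for generic $y$.

\begin{lemma}\label{L:nu}
For every subspace $U\sq\m$ and every $l\geq0$,
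\[
\dim\big(U/(U\cap\jj_l)\big)\leq\binom{\nu_l(U)+1}2 .
\]
\end{lemma}

\begin{proof}
We use induction on $\dim U$, and write $\nu=\nu_l(U)$. If $U\sq\jj_l$ there is nothing to prove. Otherwise choose $x\in G$ such that $U_1=U\cap\k_l^x$ is a proper subspace of $U$. Since $\jj_l+\d^x\sq\k_l^x$, we have $\dim(U/U_1)\leq\nu$.

Suppose that $\nu_l(U_1)=\nu$. Then for generic $y$,
\[
U\sq U_1+\jj_l+\d^y\sq\k_l^x+\d^y .
\]
As $\d^y$ is an ideal of $\m$, it follows that $[\ad(Y_1)\cdots\ad(Y_l)U,\b^x]\sq\d^y$ for all $Y_i\in\m$ and generic $y$. By \eqref{E:generic} these brackets vanish. So $U\sq\k_l^x$, contrary to the choice of $x$.

Hence $\nu_l(U_1)\leq\nu-1$. As $U_1\cap\jj_l=U\cap\jj_l$, the inductive hypothesis gives $\dim(U/(U\cap\jj_l))\leq\nu+\binom\nu2=\binom{\nu+1}2$.
\end{proof}

Fix a nonzero vector $Z\in\ii\cap\z(\g)$. It belongs to $\a$ and to $\jj_0$. Since $\c=0$, it belongs to no conjugate of $\h$.

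\begin{lemma}\label{L:trade}
$\dim(\h/\h_0)+\dim(\k_0/\jj_0)\leq\binom r2+r-1$.
\end{lemma}

\begin{proof}
Put $V_l=\k_0\cap\jj_l$. These ideals of $\m$ increase from $V_0=\jj_0$ to $\k_0$, and $[\m,V_{l+1}]\sq V_l$. Fix a generic $y$ such that $\b+\h^y=\m$ and such that the maxima defining the numbers $\nu_l(V_{l+1})$ are all taken at $y$. By Lemma \ref{L:pbw}, $\k_0\cap\h^y\sq\d^y$, so $V_l\cap\h^y=V_l\cap\d^y$ for all $l$. Hence
\[
n_l:=\dim\frac{V_{l+1}+\h^y}{V_l+\h^y}=\dim\frac{V_{l+1}+\d^y}{V_l+\d^y}\geq\nu_l(V_{l+1}).
\]
Since $V_{l+1}\cap\jj_l=V_l$, Lemma \ref{L:nu} gives
\[
\dim(\k_0/\jj_0)\leq\sum_l\binom{n_l+1}2 .
\]

On the other hand, the spaces $(V_l+\h^y)/\h^y$ are submodules of the $r$-dimensional $\h^y$-module $\m/\h^y$, and $\h^y$ acts trivially on their successive quotients. By Engel's theorem, there is a basis in which $\h^y$ acts by strictly triangular matrices with disjoint zero diagonal blocks of sizes $n_l$. The kernel of this action is $\h_0^y$, so
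\[
\dim(\h/\h_0)\leq\binom r2-\sum_l\binom{n_l}2 .
\]
The sum of the two bounds is $\binom r2+\sum_l n_l$. Finally, $\sum_l n_l\leq r-1$, because $Z\in V_0$ and $Z\notin\h^y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:core}(b) we may assume that $\c=0$. If $\p=0$, then $\h$ is an ideal, so $\h=0$ and $\dim\g=k$. In this case $\n=\g$ and $\a=\z(\g)$ have the required properties, since $\codim\a\leq k-1$.

Suppose that $\p\neq0$, and take $\a$ and $\n$ as in Lemma \ref{L:an}. The function $k-r+\binom r2$ is convex in $r$. Its values at $r=1$ and $r=k-1$ are $k-1$ and $\binom{k-1}2+1$, and the second is at least as large as the first. This proves (a).

The ideal $\jj_0$ commutes with every conjugate of $\p$, and hence with $\ii$. So $\d\cap\jj_0\sq\e$. Thus $\a$ contains $\d\cap\jj_0$, as well as the vector $Z\notin\h$. Also $\d/(\d\cap\jj_0)$ embeds in $\k_0/\jj_0$. Lemmas \ref{L:curve} and \ref{L:trade} now give
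\begin{align}
\codim\a&\leq k-1+\dim(\h/\h_0)+\dim(\h_0/\d)+\dim(\k_0/\jj_0)\notag\\
&\leq k-1+\binom r2+r-1+s(r-s)\notag\\
&\leq\binom{k-1}2+2k-3+s(r-s).\label{E:final}
\end{align}
Since $s(r-s)\leq(k-1)^2/4$, we obtain (b). If $\h+[\g,\h]=\h+\p$ is an ideal, then it equals $\m$. So $s=r$, and we obtain (c).
\end{proof}

\begin{remark}\label{R:gap}
The difference between the leading coefficients in \eqref{E:alpha} comes only from the term $s(r-s)$ in \eqref{E:final}. We do not know whether Lemma \ref{L:curve} gives the true order of $\dim(\h_0/\d)$; a bound $o(k^2)$ would yield $\alpha(k)\sim k^2/2$. Note also that if $\ii$ is abelian, then $\ii\sq\a$ and $\h_1\sq\e$. In that case $\a=\n$, and $\a$ itself satisfies the optimal bound $\binom{k-1}2+1$.
\end{remark}

\section{Codimensions two and three}\label{S:small}

The first steps of the next proof are those of \cite[Lemma 3.3]{CHGN1}.

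\begin{proof}[Proof of Theorem \ref{T:two}, necessity]
Let $\h$ be totally geodesic of codimension two. Choose an ideal $\m$ of codimension one containing $\h$, and nonzero vectors $X\in\m^\perp$ and $W\in\m\cap\hp$. As $\h$ has codimension one in $\m$, it is an ideal of $\m$. By Lemma \ref{L:core}(a), $W\in\z(\m)$. Hence $V\sq\z(\m)$, and $V$ is an ideal of $\g$.

For $Y\in\h$ we have $[X,Y]\in\phi(X)Y+\R W$. So the nilpotent operator $\ad(X)$ on $\m/V\cong\h/(\h\cap V)$ is induced by $\phi(X)$, and is therefore zero. This is (i).

Let $N=\dim V$, and let $Z=\ad^{N-1}(X)W$, which spans the kernel of $\ad(X)$ on $V$. Suppose that $V\cap[\m,\m]\neq0$. This space is $\ad(X)$-invariant, so it contains $Z$. Thus $Z\in[\m,\m]=[\h,\h]\sq\h$. The space $V\cap\h$ has dimension $N-1$ and is $\phi(X)$-invariant. For $Y\in V\cap\h$, we have $\phi(X)Y=0$ if and only if $[X,Y]\in\R W$. Since $W\notin[X,V]$, this means that $Y\in\R Z$. So $\phi(X)$ has rank $N-2$ on $V\cap\h$. A skew-symmetric operator has even rank, so $N$ is even. This is (ii).
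\end{proof}

\begin{proof}[Proof of Corollary \ref{C:two}]
The algebra $L_n$ satisfies the conditions of Theorem \ref{T:two}, with $\m=\Span(X_2,\dots,X_n)$, $X=X_1$ and $W=X_2$. Conversely, suppose that $\g$ has two generators and satisfies these conditions. Write $\m=\R Y+[\g,\g]$, so that $X$ and $Y$ generate $\g$. The ideal $[\g,\g]$ is generated by $[X,Y]$, which lies in the ideal $\z(\m)$ of $\g$ by (i). So $[\g,\g]\sq\z(\m)$, and $\m$ is abelian. Hence $\m$ is spanned by the vectors $\ad^i(X)Y$, and $\g\cong L_n$.
\end{proof}

In codimension three we need the fact that a real nilpotent Lie algebra has an abelian ideal of the same dimension as any given abelian subalgebra. Burde and Ceballos \cite{BC} proved this for solvable algebras over algebraically closed fields of characteristic zero. In our case it follows from the fixed point theorem in the form \cite[Proposition 15.2]{Bo}: a connected $\R$-split solvable group, acting on a complete $\R$-variety that has a real point, fixes a real point. One applies this to the unipotent group $G$ and the projective variety of abelian subalgebras of the given dimension.

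\begin{proof}[Proof of Proposition \ref{P:three}]
By \eqref{E:alpha} and the above fact, it suffices to find an abelian subalgebra of codimension at most two when $k=3$ and $\c=0$. If $\p=0$, then $\dim\g=3$ and this is trivial. Otherwise, choose a nonzero $W\in\p$ with $\psi(\h)W=0$; so $W$ commutes with $\h$. If $\psi(\h)\p=0$, then $\h+\R W$ is abelian by Lemma \ref{L:core}(c).

So suppose that $\psi(\h)\p\neq0$. In the notation of Section \ref{S:nil}, we then have $s=r=2$ and $\m=\h+\p$. By Lemma \ref{L:curve}, $\d=\h_0$, and this has codimension one in $\h$. Since $[\h,\p]$ is a nonzero subspace of $\p$, the three-dimensional algebra $\m/\d$ is the Heisenberg algebra. The same is true of each $\m/\d^y$. For generic $y$ we have $\p\cap\d^y=0$, so the image of $\p$ in $\m/\d^y$ is a plane. This plane commutes with the image of $\d$, by Lemma \ref{L:core}(a).

If $[\p,\p]=0$, the plane is abelian, and so is its own centraliser in $\m/\d^y$. Thus $[\d,\d]\sq\d^y$ for generic $y$. By \eqref{E:generic}, $\d+\p$ is abelian, and it has codimension two in $\g$.

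If $[\p,\p]\neq0$, then by \eqref{E:generic} the plane is nonabelian for generic $y$, and so it generates $\m/\d^y$. Thus $[\m,\d]\sq\d^y$ for generic $y$, and $\d\sq\z(\m)$. Since $\d$ has codimension one in $\h$, the algebra $\h$ is abelian. Hence so is $\h+\R W$.
\end{proof}

\section{Examples}\label{S:ex}

Both constructions use the following lemma. It is essentially a restatement of \cite[Theorem 1.17]{CHGN1}; we give a short proof that keeps track of parity.

\begin{lemma}\label{L:block}
Let $D$ be a nilpotent operator on a space $V$ with basis $W,DW,\dots,D^{N-1}W$, and put $Z=D^{N-1}W$. There is a complement $V_0$ to $\R W$ in $V$, with an inner product, such that the operator $S$ on $V_0$ defined by $Dv\in Sv+\R W$ is skew-symmetric. Moreover, $Z\in V_0$ if and only if $N$ is even.
\end{lemma}

\begin{proof}
Choose a real polynomial $\chi(\sigma)=\sum_{i=0}^{N-1}c_i\sigma^{N-1-i}$ with $c_0=1$ whose roots are simple and lie on the imaginary axis. Zero is a root exactly when $N$ is even. Let $V_0$ be the kernel of the linear form $\lambda$ given by $\lambda(D^iW)=c_i$. Then $\lambda(W)=1$ and $\lambda(Z)=\chi(0)$. For each root $\sigma$, the nonzero complex vector $v=\sum_i\sigma^{N-1-i}D^iW$ satisfies
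\[
\lambda(v)=\chi(\sigma)=0,\qquad Dv=\sigma v-\sigma^NW .
\]
So $S$ has $N-1$ distinct eigenvalues on the imaginary axis, and hence is skew-symmetric for some inner product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:two}, sufficiency]
Apply Lemma \ref{L:block} to $D=\ad(X)$ on $V$, and let $E=\{Y\in\m:[X,Y]\in\R W\}$. By (i), $[X,\m]\sq\R W+[X,V]$, so $\m=V+E$. Also $V\cap E=\R Z$. Since $[X,\m]\sq V\sq\z(\m)$, the Jacobi identity gives $[X,[\m,\m]]=0$, so $[\m,\m]\sq E$.

Choose a complement $E_0$ to $\R Z$ in $E$. If $N=\dim V$ is odd, then by (ii) we can and do choose $E_0$ to contain $[\m,\m]$. Put $\h=V_0+E_0$. If $N$ is even, then $Z\in V_0$, so $\h\supseteq E$. In both cases $[\m,\m]\sq\h\sq\m$, so $\h$ is a subalgebra, and $\Span(X,W)$ is a complement to it.

Extend the inner product on $V_0$ so that $V_0$, $E_0$ and $\Span(X,W)$ are mutually orthogonal. Then $\phi(W)=0$, while $\phi(X)$ equals $S$ on $V_0$ and vanishes on $E_0$. So $\h$ is totally geodesic.
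\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Take $V$, $D$, $W$, $Z$ and $V_0$ as in Lemma \ref{L:block}, with $N\geq3$ odd and $N-1>M$. Let $\u$ be the algebra of strictly upper triangular matrices acting on $\R^{k-1}$. Define the nilpotent Lie algebra
\[
\g=(\R X\oplus\u)\ltimes(V\otimes\R^{k-1}),
\]
where the ideal $V\otimes\R^{k-1}$ is abelian, $X$ acts on it as $D\otimes1$, and $A\in\u$ acts as $1\otimes A$. Then $\h=\u+V_0\otimes\R^{k-1}$ is a subalgebra of codimension $k$.

Choose an inner product for which $\R X$, $\u$, $V_0\otimes\R^{k-1}$ and $W\otimes\R^{k-1}$ are mutually orthogonal, and which is a tensor product inner product on $V_0\otimes\R^{k-1}$. The operator $\phi(X)$ is zero on $\u$ and equals $S\otimes1$ on $V_0\otimes\R^{k-1}$. Since $[\h,W\otimes\R^{k-1}]\sq W\otimes\R^{k-1}$, the map $\phi$ vanishes on $W\otimes\R^{k-1}$. So $\h$ is totally geodesic.

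Consider an element $Y=aX+A+v$, with $v\in V\otimes\R^{k-1}$ and $(a,A)\neq(0,0)$. It acts on $V\otimes\R^{k-1}$ as $aD\otimes1+1\otimes A$. If $a\neq0$, this operator is block triangular with diagonal blocks $aD$, and if $a=0$, its rank is a positive multiple of $N$. In both cases its rank is at least $N-1$. So the centraliser of $Y$ has codimension greater than $M$ in $\g$. The ideal $V\otimes\R^{k-1}$ has codimension $\binom{k-1}2+1$. Hence every subalgebra of codimension at most $\binom{k-1}2$ contains such an element $Y$, and its centre has codimension greater than $M$ in $\g$.

The same computation shows that $\z(\g)\sq Z\otimes\R^{k-1}$. As $N$ is odd, $Z\notin V_0$, so $\h\cap\z(\g)=0$. Every nonzero ideal meets the centre, so the core of $\h$ is zero. Finally, $DV_0\not\sq V_0$, since a nonzero $D$-invariant subspace contains $Z$. Therefore $\h+[\g,\h]=\u+V\otimes\R^{k-1}$, which is an ideal.
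\end{proof}

\end{document}
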